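# Ground State Entropy and Chromatic Zeros of the Potts Antiferromagnet on Triangular Lattice Strips of Arbitrary Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chromatic polynomial $P$ and the ground state degeneracy per site $W$ of the $q$-state Potts antiferromagnet on triangular lattice strips with free transverse boundary conditions. For every width $L_y\ge 6$ we prove that the singular locus $\mathcal B$ of the cyclic and Möbius strips meets the real interval $q\le 3$ exactly at $q=0,2,3$. Together with the known solutions for $L_y\le5$, this establishes a conjecture of Chang and Shrock. We also identify the transfer matrix block that determines $W$ between these points and find all real limit points $q\le3$ of the chromatic zeros of the cyclic strips. For open strips of the same widths, $\mathcal B$ avoids the interval $q<3$. The main tool is a Perron–Frobenius property that holds for all $q<3$, although the local weights are not all positive for $q>2$.

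## 1. Introduction

At zero temperature the $q$-state Potts antiferromagnet on a graph $G$ counts proper colorings, so its partition function is the chromatic polynomial $P(G,q)$. For a family of graphs with $n\to\infty$ vertices, the ground state entropy per site is $S_0=k_B\ln W$, where $W=\lim P^{1/n}$. In the complex $q$ plane, $W$ is nonanalytic on a continuous locus $\mathcal B$, where chromatic zeros accumulate [1]. The largest real point of $\mathcal B$ is denoted $q_c$.

We consider triangular strips of width $L_y=L$ and length $L_x=m$ with free transverse boundary conditions ($FBC_y$). The longitudinal boundary conditions are periodic (cyclic strip), twisted periodic (Möbius strip) or free (open strip). For the cyclic strip it is known [2–4] that
$$P=\sum_{d=0}^{L}c^{(d)}(q)\,\mathrm{Tr}\,T_d^{\,m},\qquad c^{(d)}=U_{2d}(\sqrt q/2).\tag{1.1}$$
Here $U_n$ is the Chebyshev polynomial of the second kind, and $T_d$ is the transfer matrix of level $d$, recalled in Section 2. In particular $c^{(0)}=1$, $c^{(1)}=q-1$ and $c^{(2)}=q^2-3q+1$.

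Since the $c^{(d)}$ are monic, no eigenvalue branch cancels identically from (1.1). Thus $|W|^L$ is the largest modulus of an eigenvalue of any $T_d$, and $\mathcal B$ is the set where this function is not real-analytic. The Möbius strip has the same eigenvalues and the same locus $\mathcal B$ [3].

The width $L=2$ was solved by Shrock and Tsai [5], and $L=3,4$ by Chang and Shrock [6]. The latter authors conjectured that
$$\mathcal B\supset\{0,2,3\}\quad\text{for cyclic and Möbius strips of every width }L\ge2.\tag{1.2}$$
They also noticed that the leading eigenvalue carries the coefficient $c^{(1)}$ for $0<q<2$ and $c^{(2)}$ for $2<q<3$. The same pattern was later found for $L=5$ [3] and, by Jacobsen and Salas, up to $L=8$ [7].

Saleur's theory of the Berker–Kadanoff phase [2] relates the pattern to the Beraha numbers $B_r=2+2\cos(2\pi/r)$. Jacobsen and Saleur [8] explained by representation theory why eigenvalues of adjacent levels coincide at $B_{2d+2}$ for finite width. That these are the leading eigenvalues was inferred from conformal field theory and numerical work. Recently Mactabi [9] obtained rigorous dominance estimates, and real zeros near all noninteger Beraha numbers, for specially constructed sphere triangulations. These are different graphs from the lattice strips, for which we know of no earlier proof of (1.2) at general width.

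Our results are as follows. Note that $B_2,\dots,B_6$ equal $0,\,1,\,2,\,(3+\sqrt5)/2,\,3$.

**Theorem.** *Let $L\ge6$.*

1. *For real $q<3$ and every $d$, the matrix $(-1)^LT_d$ has a simple positive eigenvalue $\rho_d(q)$ that exceeds the modulus of all its other eigenvalues.*
2. *For real $q<3$ and $0\le d<L$,*
$$\operatorname{sgn}(\rho_d-\rho_{d+1})=\operatorname{sgn}(B_{2d+2}-q).\tag{1.3}$$
3. *For cyclic and Möbius strips, $\mathcal B\cap(-\infty,3]=\{0,2,3\}$. Near $0$ and near $2$, $\mathcal B$ is one analytic arc, perpendicular to the real axis.*
4. *For cyclic strips, the limit points of chromatic zeros in $(-\infty,3]$ are exactly $B_2,\dots,B_6$.*
5. *For open strips, $\mathcal B\cap(-\infty,3)=\emptyset$.*

Part 3 and the solutions for $L\le5$ [3,5–7] give (1.2) in full.

## 2. Transfer Matrices for Arbitrary Width

### 2.1 States and moves

Label the sites of a column $1,\dots,L$. Sites $1$ and $L$ are the *ends*, and the others are *interior*. A *state* of level $d$ is a noncrossing partition of the sites with $d$ marked blocks, none of them enclosed by another block. The marks record clusters connected to the first column. We write $a\sim b$ if $a$ and $b$ share a block. A site is *free* if it is an unmarked singleton.

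Two operations act on states:

- Multiplication $\delta_{ab}$ by the Kronecker delta of two colors merges the blocks of $a$ and $b$. It gives $0$ if these are different marked blocks.
- Summation $s_i$ over the color at $i$ detaches $i$ from its block, leaving it free. It gives a factor $q$ if $i$ is already free, and $0$ if $i$ is a marked singleton.

The operation $s_i$ commutes with $s_j$, and with $\delta_{ab}$ for $a,b\ne i$.

A new column is built by replacing the vertices $i=1,\dots,L$ in turn. Each new vertex is joined to the one it replaces and to the current vertices at $i\pm1$. One replacement is the operator $-\sigma_i$, where
$$\sigma_i=1-s_i(1-\delta_{i-1,i})(1-\delta_{i,i+1}),\tag{2.1}$$
and factors involving site $0$ or $L+1$ are omitted. Note that $\sigma_i$ and $\sigma_j$ commute for $|i-j|\ge2$.

States with two adjacent sites in one block vanish on proper colorings. Their span is preserved by (2.1), and we set them to zero. The remaining states of level $d$ span a space $V_d$, on which
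$$M_d:=\sigma_L\cdots\sigma_1=(-1)^LT_d.\tag{2.2}$$

Call a state *tight at $i$* if $i$ is free and either $i$ is an end or $i-1\sim i+1$. Multiply each basis state by $-1$ for each of its unmarked blocks, and put $u=3-q$. Expanding (2.1) gives
$$\sigma_i\pi=\begin{cases}\pi+D_i\pi+X_i^-\pi+X_i^+\pi+Y_i\pi,& i\text{ not free},\\ u\,\pi+J_i\pi,& i\text{ free, }\pi\text{ not tight at }i,\\ (u-1)\,\pi,&\pi\text{ tight at }i.\end{cases}\tag{2.3}$$
The *moves* in (2.3) are:

- $D_i$ detaches $i$.
- $X_i^{\pm}$ merges the blocks of $i$ and $i\pm1$, then detaches $i$.
- $Y_i$ merges the blocks of $i-1$, $i$ and $i+1$, then detaches $i$.
- $J_i$ merges the blocks of $i-1$ and $i+1$.

A move gives $0$ if it needs site $0$ or $L+1$, merges two marked blocks, detaches a marked singleton, or leaves adjacent sites in one block. Let $O_i\ge0$ be the matrix of all moves at $i$, which is the off-diagonal part of $\sigma_i$. Every move at $i$ leaves $i$ free.

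As a check, (2.3) gives trace $5-2q$ and determinant $(q-2)^2$ for $L=2$, $d=1$. For $L=3$, $d=0$ it gives trace $-(q^3-7q^2+18q-17)$. These agree with [5,6].

*Any state of level $d$ can be reached from any other by moves.* Moves $D_i$ reduce any state to singletons, and moves $X_i^\pm$ then shift the marks reversibly. To see that every state arises from singletons, choose $a<b$ in one block with $b-a$ minimal. The sites between them are free. If $b-a>2$, the state arises by $X^-_{a+1}$ from one with a smaller gap. If $b-a=2$, it arises by $J_{a+1}$ from one with more blocks. Induction finishes the argument.

### 2.2 Coupling of adjacent levels

To compare levels we use $\hat V_d=V_{d+1}\oplus V_d$ and the positive numbers
$$\alpha_r=\sin\frac{(2r-1)\pi}{2d+2},\qquad 1\le r\le d+1.\tag{2.4}$$
One rule is changed. If $\{i\}$ is the $r$-th marked block of a state of level $d+1$, then $s_i$ erases that mark and multiplies by $\alpha_r$.

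The commutation rules are unaffected. Equation (2.3) still holds, with this new move $D_i$ carrying weight $\alpha_r$. We denote by $n_i:V_{d+1}\to V_d$ the block that it adds to $\sigma_i$. Every state of level $d$ can now be reached from a state of level $d+1$.

### 2.3 Slices and fields

A *slice* is an integer sequence $h=(h_1,\dots,h_L)$ with $h_i\equiv i \pmod 2$ and $|h_i-h_{i+1}|=1$. Its local maxima and minima, ends included, are *peaks* and *valleys*. The other sites are *slopes*. For a peak $i$, let $h^i$ be the slice with $h_i$ lowered by $2$. Slices are ordered componentwise, and "sufficiently low" refers to $\sum_i h_i$. Modulo the shift $h\to h+2$ there are finitely many slices.

A *field* assigns to each slice a vector $y_h$, in $V_d$ or in $\hat V_d$, such that
$$y_h=\sigma_i\,y_{h^i}\quad\text{for every peak } i \text{ of } h.\tag{2.5}$$
We write $y_h(\tau)$ for the coefficient of the state $\tau$. By (2.3), $y_h(\tau)=y_{h^i}(\tau)$ if $i$ is not free in $\tau$.

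Starting from $h_i=i+2n$ and raising the sites $1,\dots,L$ in order is a *sweep*, which applies $M_d$. Any two ways of raising one slice to another differ only by exchanges of commuting $\sigma$'s. Hence an eigenvector of $M_d$ with eigenvalue $\lambda\neq0$ extends to a field with $y_{h+2}=\lambda y_h$.

## 3. The Leading Eigenvalue at Each Level

For $q<2$ all weights in (2.3) are positive. This is a transfer matrix form of the sign property of Birkhoff and Lewis [10]. For $q>2$ the tight weight is negative. The next lemma, proved in the Appendix, shows that it can always be compensated if the last vertex added is chosen according to the state.

**Lemma 1.** *Let $L\ge6$ and $q<3$. There is a $\kappa>0$ with the following property. If a field on $V_d$ or $\hat V_d$ is nonnegative on all slices below $h$, then for each state $\tau$ some peak $i$ of $h$ satisfies*
$$y_h(\tau)\ge\kappa\,\big[(1+O_i)\,y_{h^i}\big](\tau).\tag{3.1}$$
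*Any peak at which $\tau$ is not tight can be used. If $h$ is reached at step $j\ge3$ of a sweep, then $i=j$ can be used for all $\tau$.*

This has three consequences.

**(P1)** *A field that is nonnegative on all sufficiently low slices is nonnegative everywhere.* This follows by induction on $\sum_i h_i$.

**(P2)** *Suppose $y\ge0$, $y_h(\tau)=0$, and $\tau$ can be reached from $\pi$ by moves. Then $y_g(\pi)=0$ for some slice $g$.* It suffices to treat one move, at site $j$. Repeated use of (3.1) gives an infinite descending chain of slices on which the entry $\tau$ vanishes. Adjacent heights differ by $1$, so site $j$ is eventually lowered. At that step (3.1) forces the entry $\pi$ to vanish.

**(P3)** *A nonnegative field on $\hat V_d$ whose level $d+1$ part is everywhere positive is everywhere positive.* This follows from (P2).

Call a state *safe* if it is tight nowhere. Safe states exist at every level. For $d\ge2$ take singletons, with $1$ and $L$ among the marks. For $d\le1$ take the block $\{1,L\}$, marked if $d=1$, with all other sites free.

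**Lemma 2.** *Let $L\ge 6$ and $2\le q<3$. A nonnegative field on $V_d$ with one zero entry vanishes identically.*

*Proof.* By (P2), each safe state has entry zero on some slice. By (3.1), this remains so on all slices below that one.

Let $\mathcal G$ be the set of states that are tight at neither $1$ nor $2$. By Lemma 1, a positive entry at a state of $\mathcal G$ persists through every step of a sweep. It also passes along any move whose result lies in $\mathcal G$.

Every state of $\mathcal G$ can be moved within $\mathcal G$ to a safe state. First apply $D_{i+1}$ as long as the state is tight at some interior $i$. Then let $j$ be the last site that is not free. If $j\ge2$, apply $X_j^+,\dots,X^+_{L-1}$. If $j=1$, apply $J_3,X_4^+,\dots,X^+_{L-1}$. These moves take a bounded number of sweeps. Therefore all entries in $\mathcal G$ vanish throughout every sufficiently low sweep.

Suppose that after step 2 of such a sweep there is a positive entry at a state in which site $1$ is not free. That state is not in $\mathcal G$, so $1\sim3$. Apply $X_3^+$ if $\{1,3\}$ is an unmarked block, and $D_3$ otherwise. This gives a positive entry in $\mathcal G$, a contradiction.

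Thus after step 2 the field is supported on states with site $1$ free, and steps $3,\dots,L$ preserve this. The next $\sigma_1$ multiplies the vector by $2-q\le0$. The result is nonnegative, so it is zero. Hence $y$ vanishes on arbitrarily low slices, and so everywhere. ∎

*Proof of part 1.* We show in addition that the eigenvector extends to an everywhere positive field $v$.

For $q<2$, the matrix $M_d$ is nonnegative and irreducible with positive diagonal, and the Perron–Frobenius theorem gives the claim. The claim is an open condition on $q$. It therefore suffices to prove it at $q_*\in[2,3)$, assuming it for all $q<q_*$.

The entry of a safe state shows that $\rho_d\ge\min(1,u)^L$. Taking a subsequential limit of normalized eigenvectors, we obtain at $q_*$ a nonzero field $v\ge0$ with $v_{h+2}=\rho v_h$, where $\rho>0$ is the spectral radius. By Lemma 2, $v>0$.

Let $w$ be the field of an eigenvector whose eigenvalue has modulus $\rho$. The ratio $|w_h(\tau)|/v_h(\tau)$ takes finitely many values; let $c$ be the largest. Choose the phase of $w$ so that $w=cv$ at one entry. Then $cv-\operatorname{Re}w$ is a nonnegative field with a zero, so it vanishes. Since $|w|\le cv$, it follows that $w=cv$.

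Finally, a Jordan block would give a real field with $w_{h+2n}=\rho^n(w_h+nv_h)$. Then $-w$ would be positive on low slices and negative on high ones, contrary to (P1). ∎

Being simple, $\rho_d$ is analytic in a complex neighborhood of $(-\infty,3)$.

## 4. Ordering of the Levels

Fix $d$ and put $B=B_{2d+2}$. For a state of level $d+1$, let $U_r$ erase its $r$-th mark, and let $F_r$ fuse its $r$-th and $(r+1)$-th marked blocks into one marked block. Before the sign change of the basis, define $\Phi:V_{d+1}\to V_d$ by
$$\Phi=\sum_{r=1}^{d}(\alpha_r+\alpha_{r+1})F_r-\sum_{r=1}^{d+1}\alpha_rU_r .\tag{4.1}$$
In the signed basis $\Phi$ is a nonzero matrix with nonnegative entries. At $q=B$ it is the known homomorphism between Temperley–Lieb standard modules (see [11]). We use it at all $q$, through the identity
$$\sigma_i\Phi-\Phi\sigma_i=(B-q)\,n_i.\tag{4.2}$$

To prove (4.2), work in the unsigned basis. First, $\Phi$ commutes with each $\delta_{i,i+1}$. The only case to check is a merger of the marks $r$ and $r+1$, where the surviving terms have total coefficient $(\alpha_r+\alpha_{r+1})-\alpha_r-\alpha_{r+1}=0$.

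Next, $\Phi$ commutes with $s_i$, except on a state $\pi$ whose $r$-th marked block is $\{i\}$. There $s_i\pi=0$, while
$$s_i\Phi\pi=(\alpha_{r-1}+2\alpha_r+\alpha_{r+1}-q\alpha_r)\,U_r\pi=(B-q)\,\alpha_rU_r\pi .$$
Here $\alpha_0=-\alpha_1$ and $\alpha_{d+2}=-\alpha_{d+1}$, in accordance with (2.4). In (2.1), only the term $-s_i$ can act on such a singleton, and (4.2) follows.

*Proof of part 2.* Let $v$ and $v'$ be the positive fields of levels $d+1$ and $d$, and let $q\ne B$. By (4.2),
$$y^{c}=\Big(v,\ \frac{\Phi v}{q-B}+c\,v'\Big)$$
is a field on $\hat V_d$ for every real $c$. We exclude three cases.

- Suppose $\rho_d=\rho_{d+1}$. The entrywise ratio of $\Phi v$ to $v'$ takes finitely many values. So some $y^c$ is nonnegative and has a zero, contrary to (P3).
- Suppose $q<B$ and $\rho_d<\rho_{d+1}$. Then $y^{1}$ is positive on low slices and has negative entries on high ones, contrary to (P1).
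- Suppose $q>B$ and $\rho_d>\rho_{d+1}$. Then $y^0\ge0$, so $\Phi v>0$ by (P3). Now $y^{-1}$ is positive on low slices and has negative entries on high ones, contrary to (P1).

This proves (1.3) for $q\neq B$. The case $q=B<3$ follows by continuity. ∎

*The crossings at $B=0$ and $B=2$ are simple.* Let $N$ be the off-diagonal block of $\sigma_L\cdots\sigma_1$ on $\hat V_d$. Let $\ell$ be the leading left eigenvector of $M_d$, and $v$ the leading right eigenvector of $M_{d+1}$. Equation (4.2) gives $M_d\Phi-\Phi M_{d+1}=(B-q)N$, so
$$(\rho_d-\rho_{d+1})\,\ell\Phi v=(B-q)\,\ell Nv.\tag{4.3}$$
If $\ell Nv$ vanished at $q=B$, we could solve $(\rho_d-M_d)y=Nv$. Then $(v,y)$ would be an eigenvector on $\hat V_d$. Adding a suitable multiple of $v'$ to its field would contradict (P3), as in the first case above. So the right side of (4.3) has a simple zero at $B$, and hence so does $\rho_d-\rho_{d+1}$.

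## 5. Cyclic and Möbius Strips

*Proof of part 3.* Since $B_{2d+2}\ge3$ for $d\ge2$, parts 1 and 2 give
$$|W|^L=\begin{cases}\rho_0,&q<0,\\ \rho_1,&0<q<2,\\ \rho_2,&2<q<3.\end{cases}\tag{5.1}$$
In each interval the indicated eigenvalue strictly dominates all others of all levels. Hence $\mathcal B$ avoids these intervals.

At $q=0$ only $\rho_0$ and $\rho_1$ are leading, and at $q=2$ only $\rho_1$ and $\rho_2$. Near either point, $\mathcal B$ is the curve $\operatorname{Re}\ln(\rho_d/\rho_{d+1})=0$. The logarithm is real on the real axis and has a simple zero there. So this curve is an analytic arc perpendicular to the axis.

It remains to treat $q=3$. Define $\rho_d(3)$ by continuity. Then $R=\rho_2(3)$ is the largest modulus of any eigenvalue, and
$$R\ge\rho_3(3)\ge\rho_4(3)\ge\dots\ge\rho_L(3)=1.$$
We claim that $\rho_3(3)=R$. This is clear if $R=1$, so let $R>1$. A 3-coloring of the cyclic strip is fixed by the colors of one triangle, so $0\le P(3)\le6$ for all $m$. The terms proportional to $R^m$ in $(-1)^{Lm}P(3)$ must therefore cancel. The coefficients $c^{(0)},c^{(1)},c^{(2)}$ take the positive values $1,2,1$ at $q=3$. Hence $R$ is an eigenvalue of some $M_d$ with $d\ge3$, which proves the claim.

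Suppose $\ln|W|$ were real-analytic in a disk about $q=3$. By (5.1) it is harmonic in part of that disk, and hence in all of it. So $|W|^L=|f|$ with $f$ holomorphic and nonzero. The algebraic function $\rho_3$ is holomorphic in $t=(q-3)^{1/k}$ near $t=0$, for some $k$. It satisfies $|\rho_3/f|\le1$, with equality at $t=0$. By the maximum principle $|\rho_3/f|\equiv1$, which contradicts $\rho_3<\rho_2$ for $q<3$. Thus $3\in\mathcal B$. ∎

*Proof of part 4.* Take a compact subinterval of one of the intervals in (5.1), with leading level $d$. On a complex neighborhood of it,
$$(-1)^{Lm}P/\rho_d^{\,m}\to c^{(d)}$$
uniformly and exponentially fast. By Hurwitz's theorem, the limit points of zeros there are the zeros of $c^{(d)}$. These are $q=1$ in $(0,2)$ and $q=B_5$ in $(2,3)$.

The points $0$ and $2$ are zeros for every $m$, and $3$ is a zero whenever $m$ is not a multiple of $3$. ∎

Since $B_5$ is a simple zero of $c^{(2)}$, every sufficiently long cyclic strip has exactly one chromatic zero near $B_5$. It is real, and it approaches $B_5$ exponentially fast in $m$.

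## 6. Strips with $(FBC_y,FBC_x)$

*Proof of part 5.* For the open strip, $P=a\,T_0^{m-1}\pi_0$. Here $\pi_0$ is the state with all sites free, and the functional $a$ sums over proper colorings of the last column.

On a state with $b$ blocks, $a$ gives the chromatic polynomial of a loopless graph with $b$ vertices, which has sign $(-1)^b$ for $q<0$. So $a$ is positive on the signed basis for $q<0$, and by the Perron–Frobenius theorem the amplitude of $\rho_0$ is nonzero there. That amplitude is analytic on $(-\infty,3)$, so its zeros are isolated. By part 1, $|W|^L=|\rho_0|$ in a complex neighborhood of this interval, which therefore contains no point of $\mathcal B$. ∎

## 7. Comparative Discussion

1. Earlier determinations of $\mathcal B$ treated one width at a time. They reached $L=8$ for cyclic strips [7] and $L=9$ for open strips [12]. The theorem covers all $L\ge6$, and it also excludes any further real crossing below $q=3$.

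2. Equation (5.1) proves, for all $L\ge6$, the relation between the leading eigenvalue and its coefficient that was observed in [6,7]. Equation (1.3) orders the subleading levels as well. It resembles the ordering of energy levels in ferromagnetic spin chains [13], which also rests on Perron–Frobenius arguments. Here the ordering reverses at the even Beraha numbers.

3. Some restriction on the width is necessary. For $L=2$ the eigenvalues of level $1$ are not real when $q>9/4$, and for the open strip with $L=3$ the locus crosses the axis near $2.57$ [6]. For $q<2$, our proofs of parts 1 and 2 apply to every $L\ge2$.

4. The method stops at $q=3$, where the weight $u$ changes sign. It gives $q_c\ge3$ for cyclic and Möbius strips, but not the value of $q_c$. It does not address the toroidal and Klein bottle strips, or the zero-free disk conjectured in [6].

## 8. Conclusions

We have shown that, for triangular strips of any width $L\ge6$, each transfer matrix block has a single leading eigenvalue throughout $q<3$. Within this interval, the leading eigenvalues of adjacent blocks cross only at $q=0$ and $q=2$. This determines the real part $q\le3$ of the locus $\mathcal B$ for cyclic and Möbius strips and, with the known small widths, proves conjecture (1.2).

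## Appendix: Proof of Lemma 1

For $q<2$ the lemma is immediate from (2.3), so let $0<u\le1$. If $\tau$ is not tight at the peak $i$, then (3.1) holds with $\kappa=u$. If $\tau$ is tight at $i$, it is enough to show
$$y_{h^i}(\tau)\le(O_i\,y_{h^i})(\tau).\tag{A.1}$$
Indeed, (A.1) gives $y_h(\tau)\ge u\,(O_iy_{h^i})(\tau)$, and hence (3.1) with $\kappa=u/2$. All statements below have mirror images under $i\to L+1-i$.

### A.1 An auxiliary operator

For an interior site $p$, define $Z_p$ by
$$(Z_px)(\tau)=\sum_{\pi:\,J_p\pi=\tau}x(\pi)-x(\tau)$$
when $\tau$ is tight at $p$, and by $0$ otherwise. Thus $(Z_py_{h^p})(\tau)\ge0$ implies (A.1) at $p$.

The operator $Z_p$ annihilates states in which $p$ is not free. On the span of the other states it equals $-\delta_{p-1,p+1}$. For $|j-p|\ge2$, the operator $\sigma_j$ preserves this span and commutes with $\delta_{p-1,p+1}$. It can make $p$ free only by detaching $j$ from an unmarked block $\{j,p\}$. Therefore
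$$Z_p\sigma_j=\sigma_jZ_p+E,\qquad E\ge0,\tag{A.2}$$
where $E\pi=J_pD_j\pi$ if $\{j,p\}$ is an unmarked block of $\pi$, and $E\pi=0$ otherwise.

### A.2 Three local inequalities

Assume that $y\ge0$ on the slice $g$ and on all slices below it.

**(a)** *If $p$ is interior and has a neighbor $i$ that is an interior peak of $g$, then $Z_py_g\ge0$.*

Let $\tau$ be tight at $p$. Then $i$ is not free in $\tau$, so $y_g(\tau)=y_{g^i}(\tau)$. The state $D_i\tau$ is not tight at $i$, because $p$ is free. Hence $y_g(D_i\tau)\ge y_{g^i}(\tau)$. Since $J_pD_i\tau=\tau$, the claim follows.

**(b)** *Let $2$ be a peak of $g$, put $x=y_{g^2}$, and let $\tau$ be tight at $1$. Suppose that $2$ is not free in $\tau$, or that $(Z_2x)(J_2\tau)\ge0$. Then $y_g(\tau)\le(O_1y_g)(\tau)$.*

If $2$ is not free, the state $\pi=X_2^-\tau$ is not tight at $2$ and satisfies $X_1^+\pi=\tau$. Then $y_g(\pi)\ge x(\tau)=y_g(\tau)$, as required.

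If $2$ is free, write $y_g(\tau)=u\,x(\tau)+a+b$. Here $a$ and $b$ are the contributions of the moves $D_2$ and $X_2^+$. No other move at $2$ can leave site $1$ free, and site $1$ is free in every contributing state $\pi$.

For each $\pi$ contributing to $a$, the state $X_2^-\pi$ is not tight at $2$, so $y_g(X_2^-\pi)\ge x(\pi)$. The move $D_1$ sends $X_2^-\pi$ to $\tau$, with the same weight as $D_2$ has on $\pi$. These distinct states contribute at least $a$ to $(O_1y_g)(\tau)$.

For each $\pi$ contributing to $b$, we have $Y_2\pi=J_2\tau$. Using the hypothesis,
$$y_g(J_2\tau)\ge(u-1)\,x(J_2\tau)+\sum_{J_2\pi=J_2\tau}x(\pi)+b\ \ge\ u\,x(\tau)+b .$$
The state $J_2\tau$ is tight at $2$, so it differs from those already counted, and $D_1J_2\tau=\tau$. Adding the two contributions proves (b).

**(c)** *Let $k=3$ or $4$. Suppose that, up to a constant, $g$ has heights $(0,-1,0,1,0)$ at the sites $k-2,\dots,k+2$, and that $k-2\sim k\sim k+2$ in $\tau$. If $k=4$, suppose also that $g_1=g_2+1$ and that site $1$ is free in $\tau$. Then $(Z_{k-1}y_g)(\tau)\ge0$.*

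Lower $k+1$ and then $k$, and write $y_g=\sigma_{k+1}w$ and $w=\sigma_kv$. Put $\tau_1=D_k\tau$ and $\tau_2=J_k\tau_1$. Thus $\tau_2$ contains the enclosed block $\{k-1,k+1\}$.

*Step 1.* We show that
$$(Z_kv)(\tau_2)=v(\tau_1)-v(\tau_2)\ge0.\tag{A.3}$$
In the slice of $v$, lower the sites $1,\dots,k-2$ in this order, and call the resulting vector $x$. Site $k-1$ is now an interior peak, so $\xi=Z_kx\ge0$ by (a).

If $k=3$, then $Z_3v\ge\sigma_1\xi$ by (A.2). Site $1$ is not free in $\tau_2$, so (A.3) follows.

If $k=4$, put $\xi'=Z_4\sigma_2x=\sigma_2\xi+Ex$, so that $Z_4v\ge\sigma_1\xi'$. Site $2$ is not free in $\tau_2$, and so $\xi'(\tau_2)=\xi(\tau_2)$. A state $\pi$ that leads to $\tau_2$ by a move at $1$ cannot be tight at $2$. Hence $\xi'(\pi)\ge(O_2\xi)(\pi)\ge0$. One such state is $X_2^-\tau_2$, for which this bound is at least $\xi(\tau_2)$. Therefore $(\sigma_1\xi')(\tau_2)\ge u\,\xi(\tau_2)\ge0$, proving (A.3).

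From (2.3) and (A.3) we obtain
$$w(\tau_1)-w(\tau)=u\,v(\tau_1),\qquad w(\tau_2)\ge(u-1)v(\tau_2)+v(\tau_1)\ge u\,v(\tau_1).\tag{A.4}$$

*Step 2.* Put $p=k-1$ and $\zeta=Z_pw$. By (a), $\zeta\ge0$. Since $E\tau_2=\tau$ in (A.2) with $j=k+1$,
$$(Z_py_g)(\tau)\ge(u-1)\,\zeta(\tau)+\sum_{J_{k+1}\pi'=\tau}\zeta(\pi')+w(\tau_2).\tag{A.5}$$
By planarity, a state $\pi$ with $J_p\pi=\tau$ either equals $\tau_1$ or has $k\sim k+2$. Let $\mathcal S$ be the set of those of the second kind. Then
$$\zeta(\tau)=\sum_{\pi\in\mathcal S}w(\pi)+w(\tau_1)-w(\tau).$$

For $\pi\in\mathcal S$, let $\pi'=J_pD_k\pi$ be the state with $k$ transferred to the block of $k-2$. This map is injective, $J_{k+1}\pi'=\tau$, and $D_k\pi'=D_k\pi$. The state $D_k\pi$ is not tight at $k$, so
$$w(D_k\pi)\ge v(\pi)+v(\pi')=w(\pi)+w(\pi').$$
It follows that $\zeta(\pi')\ge w(D_k\pi)-w(\pi')\ge w(\pi)$. Inserting this and (A.4) into (A.5) gives
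$$(Z_py_g)(\tau)\ge u\sum_{\pi\in\mathcal S}w(\pi)+u^2v(\tau_1)\ge0 .$$

### A.3 Choice of the peak

Let $\ell$ be the largest integer with $h_1>\dots>h_{\ell+1}$, and define $r$ likewise from the other end. Two situations give (A.1) for every $\tau$ that is tight at the peak in question.

- An interior peak $p$ is adjacent to a slope. That slope is an interior peak of $h^p$, so (a) applies.
- We have $\ell\ge3$ (or $r\ge3$). After sites $1$ and $2$ are lowered, site $3$ is an interior peak. Then (a) supplies the hypothesis of (b), which gives (A.1) at site $1$.

Steps $3,\dots,L-1$ of a sweep are of the first kind, and step $L$ is of the second. This proves the last assertion of the lemma.

Now suppose that neither situation occurs and that $\tau$ is tight at every peak. Then $\ell,r\le2$, and valleys and peaks alternate from site $\ell+1$ to site $L-r$. All valleys lie in one block of $\tau$. If there are $\nu$ valleys, then $L=\ell+r+2\nu-1$.

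- If $\ell=2$ (or $r=2$), then $L\ge6$ gives $\nu\ge2$. If site $2$ is not free in $\tau$, (b) applies directly. Otherwise, lowering sites $1$ and $2$ leaves the heights $(0,-1,0,1,0)$ at sites $1,\dots,5$, and $1\sim3\sim5$ in $J_2\tau$. So (c) with $k=3$ supplies the hypothesis of (b).
- If $\ell,r\le1$, then $L\ge6$ gives $\nu\ge3$. Applying (c) with $k=\ell+3$ and $g=h^{k-1}$ gives (A.1) at the peak $k-1$.

This completes the proof. ∎
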